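\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Nc}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\hla}{\widehat\lambda}
\newcommand{\hv}{\widehat v}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Central Limit Theorem for Multilevel Monte Carlo
with Importance Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kebaier and Lelong introduced a multilevel Monte Carlo estimator with one
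importance sampling drift per level, each fitted on a pilot sample, and
established a central limit theorem with optimal variance. We give a short
proof of this theorem and of the accompanying strong law. The fitted drifts
are controlled by one empirical mean at one deterministic point, and the
limiting variance comes from It\^o's formula and weak convergence in $L^2$.
No uniform law of large numbers, stable convergence or martingale central
limit theorem is used. We also settle how large the pilot samples must be.
The theorem holds when their sizes $N'_\ell$ satisfy
$N'_\ell/\log\ell\to\infty$, and it can fail when $N'_\ell$ is of order
$\log\ell$.
\end{abstract}

\section{Introduction}

Consider the problem of computing $\EE[\psi(X_T)]$, where $X$ solves
\[
  dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x\in\RR^d,
\]
and $W$ is a $q$-dimensional Brownian motion. Simulation replaces $X$ by the
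Euler scheme
\[
  dX^n_t=b(X^n_{\eta_n(t)})\,dt+\sigma(X^n_{\eta_n(t)})\,dW_t,\qquad X^n_0=x,
  \qquad \eta_n(t)=\tfrac Tn\lfloor nt/T\rfloor .
\]
Two devices lower the cost of the resulting Monte Carlo method. Importance
sampling, in the form used by Arouna \cite{Aro}, adds a drift $\la\in\RR^q$
to $W$ and compensates with a likelihood ratio. Put
\[
  \Ec^\pm(W,\la)=\exp\big(-\la\cdot W_T\pm\tfrac12|\la|^2T\big),
  \qquad W^\la_t=W_t+\la t .
\]
For a nonnegative or integrable functional $F$, Girsanov's theorem gives
\begin{equation}\label{eq:gir}
  \EE[F(W^\la)\,\Ec^-(W,\la)]=\EE[F(W)].
\end{equation}
The multilevel method of Heinrich \cite{Hei} and Giles \cite{Gil} fixes an
integer $m\ge2$ and estimates separately each term of
\[
  \EE[\psi(X^{m^L}_T)]=\EE[\psi(X^1_T)]
  +\sum_{\ell=1}^L\EE\big[\psi(X^{m^\ell}_T)-\psi(X^{m^{\ell-1}}_T)\big].
\]

Kebaier and Lelong \cite{KL} apply \eqref{eq:gir} to each term with its own
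drift $\hla_\ell$. Following Jourdain and Lelong \cite{JL}, they choose
$\hla_\ell$ by minimizing an empirical second moment built from $N'_\ell$
pilot paths. Their main result \cite[Theorem 3.3]{KL} says that the estimator
is asymptotically normal, with the variance that the best constant drift would
give. The proof has three layers. The limit of the level variances is deduced
from the stable convergence theorem of Ben Alaya and Kebaier \cite{BK}. The
convergence of $\hla_\ell$ is deduced from a locally uniform strong law for
doubly indexed arrays, developed for that purpose. A martingale central limit
theorem is then applied, with a localization and a separate treatment of
level $0$.

We know of no other proof for this estimator. Ben Alaya, Hajji and Kebaier
\cite{BHK} treat a variant based on projected stochastic approximation, and
also rely on \cite{BK}. For estimators without fitted drifts, Collier et al.\
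\cite{Col}, Giorgi, Lemaire and Pag\`es \cite{GLP} and Hoel and Krumscheid
\cite{HK} prove central limit theorems under abstract hypotheses on the levels.

We replace each of the three layers by an elementary argument.
\begin{enumerate}
\item Only two moments of the level differences matter, so their limit law is
never needed. We obtain both moments from one observation: the integral of a
rapidly oscillating, conditionally centered process tends weakly to zero in
$L^2$.
\item The logarithm of the empirical objective $\hv_\ell$ is strongly convex,
with a modulus that does not depend on the sample. If $\la^\star$ is the
optimal drift, it follows that
\[
  T\,|\hla_\ell-\la^\star|\le|\nabla\hv_\ell(\la^\star)|\,/\,\hv_\ell(\la^\star).
\]
Thus it is enough to control an empirical mean at the single point $\la^\star$.
\item Given the pilot paths, the estimator is a sum of independent variables.
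Lyapunov's estimate then covers all levels at once, including level $0$.
\end{enumerate}
Several ingredients are borrowed. The linearization of the Euler error and its
solution by variation of constants are classical \cite{KP,JP,BK}, and the role
of oscillating integrands goes back to Rootz\'en \cite{Roo}. Exact mean square
asymptotics for the Euler scheme appear in \cite{CH}. The strong convexity of
the logarithm was noticed in \cite[Section 3.1]{JL} and is used there and in
\cite[Section 5.1]{KL} to speed up Newton's method. Using convexity to avoid
uniform laws is a standard idea in statistics \cite{HP}. Working with
individual samples instead of whole levels follows \cite{Col,HK}, and deriving
the strong law from higher moments follows \cite{GLP}.

The pilot sizes require a comment. A sentence after \cite[Theorem 3.3]{KL}
asks only that $N'_\ell\to\infty$, whereas the law of large numbers behind the
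proof is stated for strictly increasing sizes \cite[Remark 4.4]{KL}. We show
that the theorem is false if one assumes only $N'_\ell\to\infty$. It is true
whenever $N'_\ell/\log\ell\to\infty$, which includes all strictly increasing
sizes.

Section~\ref{sec:ml} proves the limit theorems for pilot sizes growing at least
like a positive power of $\ell$. The moment computation they use is carried out
in Section~\ref{sec:mom}. These two sections, together with the textbook
inequalities in the appendix, form the complete proof. Section~\ref{sec:pilot}
is a complement on smaller pilot samples.

\section{Multilevel importance sampling}\label{sec:ml}

\subsection{Notation and general assumptions}

We write $\|\cdot\|_p$ for the $L^p$ norm, ${}^*$ for transposition and
$\Longrightarrow$ for convergence in law. The columns of $\sigma$ are
$\sigma_1,\dots,\sigma_q$. Constants $C,c>0$ never depend on $\ell$ or $L$. Let
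$\check W$ be a $q\times q$ Brownian motion independent of $W$, and define $U$
by $U_0=0$ and
\[
  dU_t=\nabla b(X_t)U_t\,dt+\sum_{j=1}^q\nabla\sigma_j(X_t)U_t\,dW^j_t
  -\frac1{\sqrt2}\sum_{i,j=1}^q\nabla\sigma_j(X_t)\sigma_i(X_t)\,d\check W^{ij}_t .
\]
The limiting variance is expressed through
\[
  v(\la)=\EE\big[(\nabla\psi(X_T)\cdot U_T)^2\,\Ec^+(W,\la)\big].
\]
We use the following assumptions.
\begin{enumerate}[label=($\mathcal H$-\arabic*),leftmargin=*]
\item\label{H:reg} The coefficients $b,\sigma$ are $C^1$ with bounded
derivatives, $\psi$ is $C^1$, and $\nabla\psi$ has polynomial growth.
\item\label{H:nd} $\PP(\nabla\psi(X_T)\cdot U_T\ne0)>0$.
\item\label{H:bias} For some $\gamma\in[1/2,1]$ and $C_\psi\in\RR$, we have
$n^\gamma(\EE[\psi(X^n_T)]-\EE[\psi(X_T)])\to C_\psi$.
\item\label{H:pilot} $\sum_\ell(N'_\ell)^{-p}<\infty$ for some $p\ge1$.
\end{enumerate}
Assumption \ref{H:nd} is implicit in \cite{KL} and explicit in \cite{BHK}.
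Without it $v\equiv0$, and the optimal drift is undefined. The condition
$\psi\in\mathcal H_\alpha$ of \cite{KL} will not be needed. Assumption
\ref{H:pilot} holds if $N'_\ell\ge c\,\ell^{\varepsilon}$ for some
$\varepsilon>0$, and it is relaxed in Section~\ref{sec:pilot}.

The only fact that we quote about the Euler scheme is its strong rate
\cite{BL}: under \ref{H:reg}, for every $p\ge1$,
\begin{equation}\label{eq:strong}
  \big\|\sup_{t\le T}|X_t|\big\|_p<\infty,\qquad
  \big\|\sup_{t\le T}|X^n_t-X_t|\big\|_p\le C_p\,n^{-1/2}.
\end{equation}

\subsection{General framework}

Let $r_\ell=\sqrt{m^\ell/((m-1)T)}$. The normalized level differences
\[
  D_0=r_0\,\psi(X^1_T),\qquad
  D_\ell=r_\ell\big(\psi(X^{m^\ell}_T)-\psi(X^{m^{\ell-1}}_T)\big)\quad(\ell\ge1)
\]
are functionals of the path $W$. The next proposition is proved in
Section~\ref{sec:mom}.

\begin{proposition}\label{prop:mom}
Under \ref{H:reg}, the sequence $(D_\ell)$ is bounded in every $L^p$, and
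$\Xi_\ell:=\EE[D_\ell]\to0$. If $Y$ is a function of $W$ with finite moments of
all orders, then
\[
  \EE[Y D_\ell^2]\longrightarrow\EE\big[Y(\nabla\psi(X_T)\cdot U_T)^2\big].
\]
\end{proposition}

One draw at level $\ell$ with drift $\la$ is
$Z_\ell(\la)=D_\ell(W^\la)\,\Ec^-(W,\la)$. Since
$\Ec^+(W^\la,\la)=\Ec^-(W,\la)$, formula \eqref{eq:gir} and the
Cauchy--Schwarz inequality give, for $p\ge1$,
\begin{equation}\label{eq:Z}
  \EE[Z_\ell(\la)]=\Xi_\ell,\qquad
  \EE|Z_\ell(\la)|^p=\EE\big[|D_\ell|^p\,\Ec^+(W,\la)^{p-1}\big]
  \le C_p\,e^{C_p|\la|^2}.
\end{equation}
In particular, its second moment is
$v_\ell(\la)=\EE[D_\ell^2\,\Ec^+(W,\la)]$.

Let $W_{\ell,k}$ and $\tilde W_{\ell,k}$ ($\ell\ge0$, $k\ge1$) be independent
copies of $W$. The pilot paths $W_{\ell,k}$ generate a $\sigma$-field $\Gc$ and
define
\[
  \hv_\ell(\la)=\frac1{N'_\ell}\sum_{k=1}^{N'_\ell}
  D_\ell(W_{\ell,k})^2\,\Ec^+(W_{\ell,k},\la),
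  \qquad \hla_\ell=\mathop{\rm arg\,min}_{\la\in\RR^q}\hv_\ell(\la).
\]
We set $\hla_\ell=0$ if $\hv_\ell\equiv0$; otherwise the minimizer is unique by
Lemma~\ref{lem:cvx} below. Let $Z_{\ell,k}(\la)$ denote $Z_\ell(\la)$ computed
from $\tilde W_{\ell,k}$. The estimator of \cite{KL} is
\[
  Q_L=\sum_{\ell=0}^L\frac1{r_\ell N_\ell}\sum_{k=1}^{N_\ell}Z_{\ell,k}(\hla_\ell),
  \qquad N_\ell=\Big\lceil\frac{\rho(L)A_L}{m^\ell a_\ell}\Big\rceil .
\]
Here $\rho(L)>0$, and the numbers $a_\ell>0$ satisfy
$A_L:=a_1+\dots+a_L\to\infty$. Given $\Gc$, the summands are independent and
$Q_L$ has mean $\EE[\psi(X^{m^L}_T)]$.

\subsection{Convergence of the importance sampling parameters}

\begin{lemma}\label{lem:cvx}
Let $f(\la)=\int e^{-\la\cdot y+|\la|^2T/2}\mu(dy)$, where $\mu$ is a nonzero
measure on $\RR^q$ with finite exponential moments of all orders. Then $f$ has
a unique minimizer $\la_f$, and
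\[
  T\,|\la-\la_f|\le|\nabla f(\la)|/f(\la)\qquad\text{for all }\la\in\RR^q .
\]
\end{lemma}

\begin{proof}
By H\"older's inequality, $\log f-T|\cdot|^2/2$ is convex. Hence the smooth
function $\log f$ has a unique minimizer, at which its gradient vanishes, and
$\nabla\log f(\la)\cdot(\la-\la_f)\ge T|\la-\la_f|^2$.
\end{proof}

The lemma applies to $\hv_\ell$ when it is nonzero, and to $v$ by \ref{H:nd}.
Let $\la^\star$ be the minimizer of $v$.

\begin{theorem}\label{thm:par}
Assume \ref{H:reg} and \ref{H:nd}. If $N'_\ell\to\infty$, then
$\hla_\ell\to\la^\star$ and $v_\ell(\hla_\ell)\to v(\la^\star)$ in probability.
Under \ref{H:pilot}, both limits hold almost surely.
\end{theorem}

\begin{proof}
The vector $M_\ell=(\hv_\ell(\la^\star),\nabla\hv_\ell(\la^\star))$ is the
average of $N'_\ell$ independent copies of
\[
  D_\ell^2\,\Ec^+(W,\la^\star)\,(1,\;T\la^\star-W_T).
\]
By Proposition~\ref{prop:mom}, these variables are bounded in every $L^p$, and
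$\EE M_\ell$ tends to $(v(\la^\star),\nabla v(\la^\star))=(v(\la^\star),0)$. By
\eqref{eq:MZ}, $\EE|M_\ell-\EE M_\ell|^{2p}\le C(N'_\ell)^{-p}$. Therefore
$M_\ell\to(v(\la^\star),0)$ in probability, and almost surely when these bounds
are summable. As $v(\la^\star)>0$, Lemma~\ref{lem:cvx} yields
\[
  T\,|\hla_\ell-\la^\star|\le|\nabla\hv_\ell(\la^\star)|/\hv_\ell(\la^\star)
  \longrightarrow0
\]
in the same sense. Finally, $v_\ell(\la^\star)\to v(\la^\star)$ by
Proposition~\ref{prop:mom}, and
\[
  \sup_\ell|v_\ell(\la)-v_\ell(\la^\star)|
  \le C\,\|\Ec^+(W,\la)-\Ec^+(W,\la^\star)\|_2\longrightarrow0
  \quad\text{as }\la\to\la^\star . \qedhere
\]
\end{proof}

\subsection{Strong law of large numbers and central limit theorem}

The following statements are Theorems 3.2 and 3.3 of \cite{KL}.

\begin{theorem}\label{thm:slln}
Assume \ref{H:reg}, \ref{H:nd}, \ref{H:pilot} and
$\sup_L\max_{\ell\le L}L^2a_\ell/(\rho(L)A_L)<\infty$. Then
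$Q_L\to\EE[\psi(X_T)]$ almost surely.
\end{theorem}

\begin{proof}
The hypothesis gives $1/(r_\ell^2N_\ell)\le C/L^2$, and
$\Lambda=\sup_\ell|\hla_\ell|$ is almost surely finite by
Theorem~\ref{thm:par}. By \eqref{eq:MZ} and \eqref{eq:Z},
\[
  \EE\Big[\big|Q_L-\EE[\psi(X^{m^L}_T)]\big|^4\,\Big|\,\Gc\Big]
  \le Ce^{C\Lambda^2}\Big(\sum_{\ell=0}^L\frac1{r_\ell^2N_\ell}\Big)^2
  \le\frac{Ce^{C\Lambda^2}}{L^2}.
\]
This is summable in $L$, and $\EE[\psi(X^{m^L}_T)]\to\EE[\psi(X_T)]$ by
\eqref{eq:strong}.
\end{proof}

\begin{theorem}\label{thm:clt}
Assume \ref{H:reg}--\ref{H:pilot}. Let $\rho(L)=m^{2\gamma L}(m-1)T$, and
suppose that $A_L^{-p/2}\sum_{\ell=1}^La_\ell^{p/2}\to0$ for some $p>2$. Then
\[
  m^{\gamma L}\big(Q_L-\EE[\psi(X_T)]\big)\Longrightarrow
  \Nc\big(C_\psi,v(\la^\star)\big)\qquad\text{as }L\to\infty .
\]
\end{theorem}

\begin{proof}
Put $w_\ell=m^{2\gamma L}/(r_\ell^2N_\ell)$ for $0\le\ell\le L$. Without the
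rounding in $N_\ell$, this would equal $a_\ell/A_L$. The hypotheses imply
$\max_{\ell\le L}a_\ell/A_L\to0$. The unrounded sizes are at least
$(m-1)TA_L/a_\ell$, so they tend to infinity uniformly in $\ell$ and the
rounding is negligible. Thus
\begin{equation}\label{eq:w}
  \max_{\ell\le L}w_\ell\to0,\qquad\sum_{\ell=0}^Lw_\ell\to1 .
\end{equation}
By \ref{H:bias}, it suffices to show that
\[
  S_L:=m^{\gamma L}\big(Q_L-\EE[\psi(X^{m^L}_T)]\big)
  =\sum_{\ell=0}^L\sum_{k=1}^{N_\ell}\sqrt{\frac{w_\ell}{N_\ell}}\,
  \big(Z_{\ell,k}(\hla_\ell)-\Xi_\ell\big)\Longrightarrow\Nc(0,v(\la^\star)).
\]
Given $\Gc$, the summands are independent and centered. So \eqref{eq:Lyap} and
\eqref{eq:Z} give, for $u\in\RR$,
\begin{equation}\label{eq:cf}
  \big|\EE[e^{iuS_L}\,|\,\Gc]-e^{-u^2s_L^2/2}\big|\le C|u|^3R_L,
\end{equation}
where
\[
  s_L^2=\sum_{\ell=0}^Lw_\ell\big(v_\ell(\hla_\ell)-\Xi_\ell^2\big),\qquad
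  R_L=\sum_{\ell=0}^Lw_\ell^{3/2}N_\ell^{-1/2}e^{C|\hla_\ell|^2}.
\]
Almost surely, $(\hla_\ell)$ is bounded and
$v_\ell(\hla_\ell)-\Xi_\ell^2\to v(\la^\star)$, by Theorem~\ref{thm:par} and
Proposition~\ref{prop:mom}. By \eqref{eq:w}, it follows that $R_L\to0$ and
$s_L^2\to v(\la^\star)$ almost surely. Bounded convergence now gives
$\EE[e^{iuS_L}]\to e^{-u^2v(\la^\star)/2}$.
\end{proof}

\section{Asymptotic moments of the level differences}\label{sec:mom}

This section proves Proposition~\ref{prop:mom}. Let $(\Fc_t)$ be the augmented
filtration of $W$, and write $\sigma_0=b$ and $W^0_t=t$. For $\ell\ge1$, let
\[
  t'=\eta_{m^\ell}(t),\qquad t''=\eta_{m^{\ell-1}}(t)
\]
be the last fine and coarse grid points up to time $t$, so that
$t''\le t'\le t$.

A sequence of progressively measurable processes $K^\ell$ is called $O(1)$ if
$\sup_{\ell,t}\|K^\ell_t\|_p<\infty$ for every $p$. It is called $o(1)$ if,
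in addition, $K^\ell_t\to0$ in probability for each $t$; the convergence then
holds in every $L^p$. We use the same notation for random variables. Products
obey the usual rules, by H\"older's inequality. For $0\le j\le q$, the
Burkholder--Davis--Gundy inequality and dominated convergence give two more
rules:
\begin{itemize}
\item if $K^\ell=o(1)$, then $\int_0^\cdot K^\ell\,dW^j=o(1)$;
\item if $K^\ell=O(1)$, then $\|\int_s^tK^\ell\,dW^j\|_p\le C_p|t-s|^{1/2}$.
\end{itemize}

\begin{lemma}\label{lem:osc}
Let $K^\ell$ and $\beta^\ell$ be real valued and $O(1)$. Suppose that
$K^\ell_t-K^\ell_{t''}=o(1)$ and $\EE[\beta^\ell_t\,|\,\Fc_{t''}]=0$. Then, for
$0\le j\le q$, the integral $\int_0^TK^\ell_t\beta^\ell_t\,dW^j_t$ tends to $0$
weakly in $L^2(\Fc_T)$.
\end{lemma}

\begin{proof}
Fix $Y\in L^2(\Fc_T)$. If $j=0$, let $y_t=\EE[Y|\Fc_t]$. If $j\ge1$, let $y$ be
the integrand against $W^j$ in the It\^o representation of $Y$. In both cases
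$\int_0^T\EE[y_t^2]\,dt<\infty$ and
\[
  \EE\Big[Y\int_0^TK^\ell_t\beta^\ell_t\,dW^j_t\Big]
  =\int_0^T\EE[y_tK^\ell_t\beta^\ell_t]\,dt .
\]
Fix $t$ with $y_t\in L^2$. Since $t''\uparrow t$ and the Brownian filtration is
left continuous, $\EE[y_t|\Fc_{t''}]\to y_t$ in $L^2$. So replacing
$y_tK^\ell_t$ by $\EE[y_t|\Fc_{t''}]K^\ell_{t''}$ changes
$\EE[y_tK^\ell_t\beta^\ell_t]$ by a quantity that tends to $0$. After this
replacement the expectation vanishes. We conclude by dominated convergence,
with the bound $C\|y_t\|_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mom}]
Set
\[
  U^\ell=r_\ell(X^{m^\ell}-X^{m^{\ell-1}}),\qquad
  B^\ell_t=r_\ell(W_{t'}-W_{t''}),\qquad J^j_t=\nabla\sigma_j(X_t).
\]
By \eqref{eq:strong}, $U^\ell=O(1)$. The vector $B^\ell_t$ is independent of
$\Fc_{t''}$ and has law $\Nc(0,c_\ell(t)I_q)$, where
$c_\ell(t)=r_\ell^2(t'-t'')$. On the $m$ fine intervals that make up a coarse
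interval, $c_\ell$ takes the values $0,\frac1{m-1},\dots,1$. Its average over
each coarse interval is therefore $1/2$.

\medskip\noindent\textbf{$\blacktriangleright$ Linearization.}
The coefficients of the coarse scheme are frozen on $[t'',t']$, so
\[
  \Delta^\ell_t:=r_\ell\big(X^{m^\ell}_{t'}-X^{m^{\ell-1}}_{t''}\big)
  =U^\ell_{t'}+\sigma(X^{m^{\ell-1}}_{t''})B^\ell_t
  +r_\ell(t'-t'')\,b(X^{m^{\ell-1}}_{t''})=O(1).
\]
Both $X^{m^\ell}_{t'}$ and $X^{m^{\ell-1}}_{t''}$ are $X_t+o(1)$, and
$\nabla\sigma_j$ is bounded and continuous. The mean value formula gives
$dU^\ell=\sum_{j=0}^q(J^j+o(1))\Delta^\ell\,dW^j$. These integrands are $O(1)$,
whence $U^\ell_{t'}=U^\ell_t+o(1)$. Therefore
\[
  dU^\ell_t=\sum_{j=0}^q\Big\{J^j_t\big(U^\ell_t+\sigma(X_t)B^\ell_t\big)
  +o(1)\Big\}\,dW^j_t .
\]

\noindent\textbf{$\blacktriangleright$ Variation of constants.}
Let $\Phi$ solve $d\Phi=\sum_{j=0}^qJ^j\Phi\,dW^j$ with $\Phi_0=I_d$. It is
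invertible, and
\[
  d\Phi^{-1}=-\sum_{j=0}^q\Phi^{-1}J^j\,dW^j+\sum_{j=1}^q\Phi^{-1}(J^j)^2\,dt .
\]
Both equations are linear with bounded coefficients, so $\Phi$ and $\Phi^{-1}$
are $O(1)$. By the product rule, $V^\ell=\Phi^{-1}U^\ell$ satisfies
\begin{equation}\label{eq:V}
  V^\ell_t=\sum_{j=0}^q\int_0^t\big(G^j_sB^\ell_s+o(1)\big)\,dW^j_s ,
\end{equation}
where
\[
  G^0=\Phi^{-1}\Big(J^0-\sum_{j=1}^q(J^j)^2\Big)\sigma(X),\qquad
  G^j=\Phi^{-1}J^j\sigma(X)\quad(1\le j\le q).
\]
The $G^j$ are continuous, $O(1)$ and do not depend on $\ell$. The same product
rule gives $\Phi_T^{-1}U_T=-2^{-1/2}\sum_{i,j=1}^q\int_0^TG^j_te_i\,d\check
W^{ij}_t$, where $(e_i)$ is the canonical basis of $\RR^q$. Given $W$, this
vector is centered Gaussian with covariance
\[
  \Gamma=\frac12\sum_{j=1}^q\int_0^TG^j_t(G^j_t)^*\,dt .
\]

\noindent\textbf{$\blacktriangleright$ Weak limits.}
Lemma~\ref{lem:osc}, applied entrywise to \eqref{eq:V}, shows that
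$V^\ell_T\to0$ weakly in $L^2(\Fc_T)$. Next, It\^o's formula gives
\begin{align*}
  V^\ell_T(V^\ell_T)^*
  ={}&\sum_{j=0}^q\int_0^T\Big\{V^\ell(G^jB^\ell)^*+G^jB^\ell(V^\ell)^*\Big\}\,dW^j\\
  &+\sum_{j=1}^q\int_0^TG^j\big(B^\ell(B^\ell)^*-c_\ell I_q\big)(G^j)^*\,dt
  +\sum_{j=1}^q\int_0^Tc_\ell\,G^j(G^j)^*\,dt+o(1).
\end{align*}
We have $G^j_t-G^j_{t''}=o(1)$ by continuity and $V^\ell_t-V^\ell_{t''}=o(1)$
by \eqref{eq:V}. Hence the first two sums tend weakly to $0$ by
Lemma~\ref{lem:osc}, with $\beta^\ell$ an entry of $B^\ell$ or of
$B^\ell(B^\ell)^*-c_\ell I_q$ respectively. The third sum tends to $\Gamma$
almost surely, because $G^j$ is continuous and $c_\ell$ has average $1/2$ on
each coarse interval. By domination it also converges in $L^2$. Thus
$V^\ell_T(V^\ell_T)^*\to\Gamma$ weakly in $L^2(\Fc_T)$.

Finally, put $\zeta=\Phi_T^*\nabla\psi(X_T)$, which has moments of all orders.
Since $\nabla\psi$ is continuous with polynomial growth,
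\[
  D_\ell=\big(\nabla\psi(X_T)+o(1)\big)\cdot U^\ell_T=\zeta\cdot V^\ell_T+o(1).
\]
It follows that $D_\ell=O(1)$, that $\EE[D_\ell]\to0$, and that
\[
  \EE[YD_\ell^2]\longrightarrow\EE[Y\zeta^*\Gamma\zeta]
  =\EE\big[Y(\zeta\cdot\Phi_T^{-1}U_T)^2\big]
  =\EE\big[Y(\nabla\psi(X_T)\cdot U_T)^2\big]. \qedhere
\]
\end{proof}

\section{Size of the pilot samples}\label{sec:pilot}

The relations \eqref{eq:w} and \eqref{eq:cf} require nothing of $N'_\ell$, and
they allow us to go beyond \ref{H:pilot}. We shall also use the inequality
\begin{equation}\label{eq:low}
  \Ec^+(W,\la)\ge e^{T|\la|^2/4}\,e^{-|W_T|^2/T}
\end{equation}
and the following consequence of Proposition~\ref{prop:mom} and \ref{H:nd}:
\[
  h_\ell:=\EE\big[D_\ell^2\,e^{-|W_T|^2/T}\big]\longrightarrow h>0 .
\]

\begin{proposition}\label{prop:log}
Theorem~\ref{thm:clt} remains true if \ref{H:pilot} is replaced by
$N'_\ell/\log\ell\to\infty$.
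\end{proposition}

\begin{proof}
Let $H_\ell$ be the average of $D_\ell^2e^{-|W_T|^2/T}$ over the $N'_\ell$
pilot paths, and let $\Omega_\ell=\{H_\ell\ge h/2\}$. The averaged terms are
nonnegative with bounded second moments, and $e^{-z}\le1-z+z^2/2$ for $z\ge0$.
So, for a small fixed $\theta>0$ and all large $\ell$,
\[
  \PP(\Omega_\ell^c)\le
  \big(e^{\theta h/2}(1-\theta h_\ell+C\theta^2)\big)^{N'_\ell}\le e^{-cN'_\ell}.
\]
This is summable, so almost surely only finitely many $\Omega_\ell$ fail. By
\eqref{eq:w}, the corresponding levels make a vanishing contribution to $s_L^2$
and $R_L$.

On $\Omega_\ell$, inequality \eqref{eq:low} gives
\[
  \tfrac h2\,e^{T|\hla_\ell|^2/4}\le\hv_\ell(\hla_\ell)\le\hv_\ell(0),
\]
and $\hv_\ell(0)$ is bounded in every $L^p$. Hence
$e^{C|\hla_\ell|^2}\one_{\Omega_\ell}$ is bounded in $L^2$ for every $C$. By
\eqref{eq:Z} and Theorem~\ref{thm:par}, we deduce that
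$(v_\ell(\hla_\ell)-\Xi_\ell^2)\one_{\Omega_\ell}\to v(\la^\star)$ in $L^1$.
Now \eqref{eq:w} shows that $s_L^2\to v(\la^\star)$ and $R_L\to0$ in
probability, and \eqref{eq:cf} completes the proof.
\end{proof}

\begin{remark}\label{rem:proj}
Suppose that each $\hla_\ell$ is projected onto a fixed closed ball containing
$\la^\star$, in the spirit of \cite{BHK}. Then $N'_\ell\to\infty$ suffices: the
projected drifts are bounded, so the end of the last proof applies with
$\Omega_\ell=\Omega$.
\end{remark}

Without such a projection, the order $\log\ell$ cannot be improved.

\begin{proposition}\label{prop:cex}
There is a model satisfying all the hypotheses of Theorem~\ref{thm:clt} except
\ref{H:pilot} for which, with $N'_\ell=\lceil\frac1{10}\log(\ell+2)\rceil$, the
sequence $m^{\gamma L}(Q_L-\EE[\psi(X_T)])$ is not tight.
\end{proposition}

\begin{proof}
Take $T=1$, $m=2$, $a_\ell=1$, $d=2$ and $q=3$. Let $X=(W^1,Y)$, where
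$dY=Y\,dt+Y\,dW^2$ and $Y_0=1$. The coordinate $W^3$ does not enter the
equation. Let
\[
  \psi(x,y)=-f(x)\,y,\qquad f(x)=\max(x,0)^2/(1+x^2).
\]
Assumption \ref{H:reg} holds, and $\psi$ also belongs to the class
$\mathcal H_1$ of \cite{KL}. Assumption \ref{H:nd} holds because
$\nabla\psi(X_1)\cdot U_1=f(W^1_1)Y_1\check W^{22}_1/\sqrt2$. Since
$\EE[Y^n_1]=(1+1/n)^n$, Assumption \ref{H:bias} holds with $\gamma=1$ and
$C_\psi=\frac e2\EE[f(W^1_1)]>0$. Moreover, $w_\ell=1/L$ and $N_\ell\ge2^L$.

For $\ell\ge1$, the difference $Y_1^{2^\ell}-Y_1^{2^{\ell-1}}$ is a nonzero
polynomial in the Gaussian increments. Thus $\{D_\ell\ne0\}=\{W^1_1>0\}$ up to
a null set, and this event has probability $1/2$. Also, $D_\ell$ does not
depend on $W^3$. By \eqref{eq:low}, for large $\ell$,
\[
  v_\ell(\la)=e^{\la_3^2}\,v_\ell(\la_1,\la_2,0)\ge\tfrac h2\,e^{\la_3^2}.
\]

For $L/2<\ell\le L$, consider the event that the first pilot path of level
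$\ell$ is the only one with $D_\ell\ne0$ and that it satisfies
$(W^3_1)^2\ge\frac32\log L$. These events are independent. For large $L$, each
has probability at least
\[
  2^{-N'_\ell}\,c\,L^{-3/4}(\log L)^{-1/2}\ge L^{-9/10},
\]
so one of them occurs with probability tending to $1$. On such an event,
$\hla_\ell$ is the terminal value of that path, and
$v_\ell(\hla_\ell)\ge\frac h2L^{3/2}$. All the terms of $s_L^2$ are
nonnegative, so $s_L^2\to\infty$ in probability.

On the other hand, $\nabla\hv_\ell(\hla_\ell)=0$ shows that $\hla_\ell$ is
either $0$ or a convex combination of terminal values of pilot paths. Levels
$0,\dots,L$ use $O(L\log L)$ such paths, so
$\max_{\ell\le L}|\hla_\ell|^2\le C\log L$ with probability tending to $1$. As
$N_\ell\ge2^L$, we get $R_L\to0$ in probability. By \eqref{eq:cf},
$\EE[e^{iuS_L}]\to0$ for every $u\ne0$, which rules out tightness.
\end{proof}

\section{Conclusion}

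The central limit theorem of Kebaier and Lelong follows from the first two
moments of the level differences, a convexity inequality at one point, and
Lyapunov's estimate. The same argument gives the strong law and identifies the
role of the pilot sizes. Any growth faster than logarithmic preserves the
optimal limit, while logarithmic growth may let a single badly fitted drift
dominate the variance.

\appendix
\section{Auxiliary inequalities}

Let $\xi_1,\dots,\xi_n$ be independent centered real random variables, and let
$S$ be their sum. For $p\ge2$, the Marcinkiewicz--Zygmund inequality
$\|S\|_p\le C_p\|(\sum_k\xi_k^2)^{1/2}\|_p$ and Minkowski's inequality give
\begin{equation}\label{eq:MZ}
  \|S\|_p^2\le C_p^2\sum_k\|\xi_k\|_p^2 .
\end{equation}
We apply this to vectors coordinate by coordinate. Lyapunov's estimate is
\begin{equation}\label{eq:Lyap}
  \big|\EE[e^{iuS}]-e^{-u^2\EE[S^2]/2}\big|\le|u|^3\sum_k\EE|\xi_k|^3,
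  \qquad u\in\RR .
\end{equation}
To check it, let $g_k$ be centered Gaussian with the variance of $\xi_k$, so
that $\EE|g_k|^3\le2\,\EE|\xi_k|^3$. Taylor's formula gives
$|\EE e^{iu\xi_k}-\EE e^{iug_k}|\le\frac12|u|^3\EE|\xi_k|^3$. It remains to use
$|\prod z_k-\prod z'_k|\le\sum|z_k-z'_k|$ for complex numbers of modulus at
most $1$.

\end{document}
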